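# Non-integrability and chaos in the Störmer problem across the trapped energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle in a magnetic dipole field over the whole range of energies at which it is trapped. We prove that, with at most countably many exceptions, no trapped energy level carries a non-constant real-analytic or real-meromorphic first integral. An exception can occur only at an energy for which the orbit emitted by the dipole falls back into it. There are infinitely many energies of this kind. Near each of them all other levels have horseshoes, and the topological entropy is unbounded. Every level close to the escape energy also has a horseshoe. The proofs use no numerical integration.

## 1. Introduction

A charged particle in a dipole field gyrates around a field line, bounces between mirror points and drifts in longitude. This is the Störmer problem (Störmer, 1955), the basic model of the Van Allen belts. After reduction and rescaling, it has two degrees of freedom and one parameter, the energy $h$. Particles can be trapped by the potential when $0<h\le 1/32$. A long-standing question is whether the trapped motion has a further constant of motion, an exact form of the magnetic moment.

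Störmer found a formal series for an orbit that falls into the dipole. Malmquist proved that this orbit exists, and Braun (1970a) that it is unique. Braun (1970b) also obtained invariant tori by KAM theory. Dragt (1965) and Dragt and Finn (1976) studied the return map to the equatorial plane. Dragt and Finn found homoclinic points numerically and concluded that the problem is insoluble. Dilão and Alves-Pires (2007) described the trapping region, gave further numerical evidence of chaos, and questioned whether the equatorial section carries a Poincaré map.

The rigorous non-integrability results that we know use Ziglin's theory (Almeida, Moreira and Yoshida, 1992; Kummer and Sáenz, 1995). They concern integrals that extend meromorphically to a complexified phase space. They do not exclude an integral defined only on a real trapped level, and they give no real chaotic orbits.

Here we prove the following, in Propositions 3.1 and 5.1.

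- For all but countably many $h\in(0,1/32]$, the real trapped level has no non-constant analytic or meromorphic integral. No smallness of $h$ is assumed.
- The topological entropy tends to infinity as $h$ approaches any *connection energy*, at which the orbit emitted by the dipole returns to it. Infinitely many trapped energies are of this kind.
- All levels near $h=1/32$ have horseshoes.

We do not prove that every trapped level has a horseshoe.

The spiralling of the return map around the orbit that falls into the dipole was described by Braun and by Dragt and Finn. Deriving symbolic dynamics from a spiral follows Moser (1973). What we add is an asymptotic formula for the spiral, uniform in $h$, and a continuation argument showing that a connection cannot persist on any interval of energies.

In section 2 we give the equations of motion and define the return map. Section 3 treats the motion near the equatorial plane at the escape energy, and section 4 the motion near the dipole. The main result is proved in section 5. Section 6 lists some open problems.

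## 2. Equations of motion and the return map

We take the angular momentum with the sign that allows trapping. In the notation of Dilão and Alves-Pires, we measure lengths in units of $\rho_1$ and time in units of $1/\omega_L$. The reduced Hamiltonian is
$$
H=\tfrac12(\dot\rho^2+\dot z^2)+V,\qquad V=\frac12\Big(\frac1\rho-\frac{\rho}{r^3}\Big)^2,\qquad r^2=\rho^2+z^2. \tag{2.1}
$$
We write $H=h=\varepsilon^2/2>0$. On $r=2$ we have $V\ge1/32$, with equality only at the saddle-centre $(\rho,z)=(2,0)$. For $h\le1/32$, the *trapped level* $\mathcal M_h=\{H=h,\ r<2\}$ is therefore invariant. It is a connected analytic manifold.

Following Dragt (1965), we use the orthogonal coordinates $\psi=\rho^2/r^3$ and $\Phi=z/r^3$, with conjugate momenta $p$ and $w$. Put
$$
y=\psi-1,\qquad s=z/r,\qquad g=\sqrt{1+3s^2},\qquad B=g/r^3 .
$$
Then $\Phi/\psi^2=s/(1-s^2)^2$, and
$$
H=\tfrac12\big(B^2w^2+\rho^2B^2p^2+y^2/\rho^2\big)=\tfrac12B^2w^2+B\mu,\qquad
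\mu=\frac12\Big(\psi g\,p^2+\frac{y^2}{\psi g}\Big). \tag{2.2}
$$
Here $B$ is the field strength and $\mu$ the magnetic moment. Since $|y|\le\varepsilon\rho$, we have $1/2\le\psi\le3/2$ on $\mathcal M_h$, and also near the dipole for every $h$.

**Lemma 2.1.** *Let $h>0$.*

*(i) In $z>0$ we have $\dot w<0$. An orbit in $z>0$ that is bounded in forward time either crosses the equator transversally, or falls into the dipole with $\Phi$ increasing to $\infty$.*

*(ii) An orbit that leaves the dipole and falls back into it satisfies $r^3\le\varepsilon^{-2}$. There is no such orbit for large $h$.*

*Proof.* (i) The coefficients in (2.2) are
$$
B^2=\frac{\psi^6(1+3s^2)}{(1-s^2)^6},\qquad \rho^2B^2=\frac{\psi^4(1+3s^2)}{(1-s^2)^3},\qquad \rho^{-2}=\frac{\psi^2}{(1-s^2)^3}.
$$
Each has a positive $\Phi$-derivative for $\Phi>0$, so $\dot w<0$. If $w$ becomes negative, then $\dot\Phi=B^2w$ stays below a negative constant and the orbit reaches the equator. The crossing is transversal because $\{z=\dot z=0\}$ is invariant. Otherwise $\Phi$ increases. If it remained bounded, the orbit would stay in a compact subset of $z>0$. There $\dot w\le-c<0$, which is impossible.

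(ii) From (2.1), $\frac{d^2}{dt^2}(r^2/2)=\varepsilon^2-(1-\psi)/r^3$. At a maximum of $r$ this gives $r^3\le\varepsilon^{-2}$. By (i) the orbit crosses the equator, where $\rho^{-2}-\rho^{-1}\le\varepsilon$. The two inequalities are incompatible for large $\varepsilon$. ∎

We describe a transversal crossing of the equator by $x=(\psi,p)$, and let $f_h(x)$ be the next crossing, when there is one. By the symmetry $z\to-z$, the direction of crossing does not matter. The map $f_h$ preserves area and is analytic in $(x,h)$. It satisfies $f_h^{-1}=\iota f_h\iota$, where $\iota$ changes the sign of the second coordinate. For $h\le1/32$, the crossings in $\mathcal M_h$ form an open disc $D_h$ of finite area.

We say that a level *has a horseshoe* if it contains a hyperbolic periodic orbit with a transversal homoclinic orbit. By Katok (1980), this holds whenever a smooth return map has a compact invariant set of positive topological entropy.

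## 3. Motion near the equatorial plane

For $h=1/32$, the equatorial plane contains a loop homoclinic to the saddle-centre. In the time $\xi$ defined by $d\xi=dt/(\sqrt2\,r^2)$, the loop is $1/r=\frac12+\frac1{\sqrt2}\operatorname{sech}\xi$. The linearized equation for the latitude $\lambda$ is $\lambda''+2(1-r^{-2})\lambda=0$, that is,
$$
\lambda''+\omega\lambda=0,\qquad \omega=\tfrac32-q,\qquad q=\sqrt2\operatorname{sech}\xi+\operatorname{sech}^2\xi . \tag{3.1}
$$
Let $\alpha\ge1$ be the limit, as $T\to\infty$, of the norm of its transfer matrix from $-T$ to $T$ in the variables $(\omega^{1/4}\lambda,\omega^{-1/4}\lambda')$. We show in the Appendix that $\alpha>2.8$.

We use the standard form of the return map near a saddle-centre loop (Lerman, 1991; Mielke, Holmes and O'Reilly, 1992; Grotta Ragazzo, 1994, 1997). Let $J(X_1,X_2)=(X_2,-X_1)$. On a transversal to the loop inside the critical level, in suitable coordinates, the map is
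$$
Z\mapsto e^{(\gamma\log|SZ|^2+c)J}SZ+o(|Z|),\qquad S=\operatorname{diag}(\alpha,\alpha^{-1}). \tag{3.2}
$$
Here $\gamma=\sqrt{3/2}$ is the ratio of the moduli of the imaginary and real eigenvalues. The mechanism below is due to these authors. We verify it for the Störmer problem.

**Proposition 3.1.** *Every level with $h$ sufficiently close to $1/32$ has a horseshoe. For $h\le1/32$, it lies in $\mathcal M_h$.*

*Proof.* Write $Z=\pm e^{\ell/2}(-\sin u,\cos u)$. Up to errors that vanish as $\ell\to-\infty$, the map (3.2) is
$$
\ell_{n+1}=\ell_n+G(u_n),\qquad u_{n+1}=v_n-\gamma\ell_{n+1}-c\pmod\pi,
$$
where $G(u)=\log(\alpha^2\sin^2u+\alpha^{-2}\cos^2u)$ and $v_n=-\arctan(\alpha^{-2}\cot u_n)$. Fix a large integer $j$, and define $\eta_n$ by $\gamma\ell_n=v_{n-1}-u_n-c-j\pi+\eta_n$. An exact orbit is then obtained by solving equations of the form
$$
\eta_n=o(1),\qquad E_n:=\gamma G(u_n)-u_n-v_n+u_{n+1}+v_{n-1}=\eta_{n+1}-\eta_n+o(1), \tag{3.3}
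$$
where $o(1)$ refers to $j\to\infty$.

Let $a=\arctan\alpha^{-2}$ and $\Delta=\pi/4-a$. If $|u_n|\in[a,\pi/4]$, then $|v_n|$ lies in the same interval, and $v_n$ has the sign opposite to $u_n$. At $|u_n|=\pi/4$ and at $|u_n|=a$ we have $G=G_*$ and $G=-G_*$ respectively, where $G_*=\log\frac{\alpha^2+\alpha^{-2}}2$. Since $\alpha>2.8$, we have $\gamma G_*>\pi/2$.

Prescribe the signs of the $u_n$ by any periodic word without two consecutive plus signs.

- If $u_n<0$, the term $-u_n-v_n=\pm\Delta$ has the sign of $G$ at both endpoints, and $|u_{n+1}+v_{n-1}|\le\pi/2$.
- If $u_n>0$, both neighbours are negative. Then $|u_n+v_n|+|u_{n+1}+v_{n-1}|\le2\Delta<\pi/2$.

Thus $E_n>0$ at $|u_n|=\pi/4$ and $E_n<0$ at $|u_n|=a$, with a uniform margin. Fix the signs $\pm$ of the points $Z_n$ consistently, doubling the period if necessary. The Poincaré–Miranda theorem then solves (3.3) with all $|\eta_n|$ small, for one $j$ independent of the word.

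The number of words grows exponentially with their length. The corresponding orbits are uniformly separated and lie in a fixed compact set that avoids $Z=0$. Hence the entropy is positive. The strict inequalities persist on that compact set for $h$ near $1/32$. ∎

## 4. Motion near the dipole

Let $R=(1+\Phi)^{-1/2}$. We have $(1-s^2)/\sqrt s=\psi\Phi^{-1/2}$ and $B=g\,\Phi^{3/2}s^{-3/2}$. Hence $g/2$ and $B/(2\Phi^{3/2})$ are analytic functions of $\psi\Phi^{-1/2}$ near $0$, with value $1$ at $0$. It follows that, for $\Phi\ge0$ and $1/2\le\psi\le3/2$,
$$
\begin{gathered}
B\asymp R^{-3},\qquad \partial_\psi\log B=O(R),\qquad \partial_\Phi\log B=O(R^2),\\
\partial_\psi\partial_\Phi\log B=O(R^3),\qquad \partial_\Phi g=O(R^3).
\end{gathered}\tag{4.1}
$$
Put $K(\psi,\Phi,w)=h/B-\frac12Bw^2$, so that $\mu=K$ on the energy level. In the time $\tau$ defined by $d\tau=B\,dt$, the equations of motion are
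$$
\psi'=\mu_p,\qquad p'=K_\psi-\mu_\psi,\qquad \Phi'=Bw,\qquad w'=K_\Phi-\mu_\Phi . \tag{4.2}
$$
On the level, $(K_\psi,K_\Phi)=-(\varepsilon^2/B-\mu)\,(\partial_\psi\log B,\partial_\Phi\log B)$.

**Lemma 4.1.** *Consider an arc of an orbit in $z\ge0$ on which $\Phi$ is monotone, $R\le R_1\le 1$ and $1/2\le\psi\le3/2$. At any two of its points,*
$$
\sqrt{\mu_2}\le e^{CR_1}\sqrt{\mu_1}+ChR_1^4,
$$
*with an absolute constant $C$.*

*Proof.* Let $K_0$ and $B_0$ be the values of $K$ and $B$ at $\psi=1$. By (4.1),
$$
K_\psi=O(hR^4),\quad K_\Phi=O(hR^5),\quad K_{\psi\Phi}=O(hR^6),\quad \mu_\Phi=O(R^3\mu).
$$
Also $y=O(\sqrt\mu)$. Hence $|K_0-\mu|\le2b\sqrt\mu$ with $b=ChR_1^4$, and
$$
\frac{dK_0}{d\Phi}=\partial_\Phi K_0-\frac{B_0}{B}(K_\Phi-\mu_\Phi)=O(hR^6\sqrt\mu+R^3\mu).
$$
The function $u=(K_0+2b^2)^{1/2}$ satisfies $|u-\sqrt\mu|\le2b$ and $\sqrt\mu\le2u$. Therefore $|du/d\Phi|\le C(hR^6+R^3u)$. Since $\int R^6d\Phi=O(R_1^4)$ and $\int R^3d\Phi=O(R_1)$, Gronwall's inequality gives the result. ∎

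**Proposition 4.2.** *(i) For each $h>0$, exactly one orbit falls into the dipole from $z>0$. This* Störmer orbit *depends analytically on $h$.*

*(ii) Suppose that its last crossing of the equator exists, call it $P=P(h)$, and put $Q=\iota P$. There are an invertible matrix $A$ and a number $\kappa>0$, both continuous in $h$, with the following property. With $A'=\iota A\iota$ and $d=|A(x-P)|$,*
$$
A'(f_h(x)-Q)=e^{\Theta J}A(x-P)+o(d),\qquad \Theta=\kappa\,d^{-4/3}(1+o(1)) \tag{4.3}
$$
*as $d\to0$, locally uniformly in $h$. The real function $\Theta$ is continuous in $(x,h)$ for $x\ne P$, and the return time is bounded.*

*Proof.* (i) Where $w>0$, we use $\sigma=\Phi/\varepsilon$ as the independent variable. Then $d\sigma/d\tau=(1-2B\mu/\varepsilon^2)^{1/2}$. Let $g_0=g(1,\Phi)$ and $X=(y/\sqrt{g_0},\sqrt{g_0}\,p)$, so that $\mu=\frac12|X|^2+O(|X|^3)$. For $\sigma$ large and $\sigma^{3/2}|X|^2$ small, (4.2) becomes
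$$
dX/d\sigma=JX+a(\sigma)+N(\sigma,X). \tag{4.4}
$$
The forcing $a$ comes from $K_\psi$ at $X=0$. By the expansions of $g$ and $B$,
$$
\begin{gathered}
a=O(\sigma^{-2}),\qquad a'=O(\sigma^{-3}),\qquad N(\sigma,0)=0,\\
D_XN(\sigma,0)=O(\sigma^{-3/2}),\qquad D_X^2N=O(1+\sigma^{3/2}|X|).
\end{gathered}\tag{4.5}
$$
These bounds also hold for complex $X$, and for $\varepsilon$ in a small complex disc around a positive value, with $\sigma$ real. The choice of $\sigma$ makes the leading matrix $J$ independent of $\varepsilon$. Consider the equation
$$
X(\sigma)=-\int_\sigma^\infty e^{(\sigma-t)J}\big(a(t)+N(t,X(t))\big)\,dt .
$$
An integration by parts shows that the term with $a$ is $O(\sigma^{-2})$. On the set $|X|\le C_1\sigma^{-2}$, $\sigma\ge\sigma_0$, the right-hand side has Lipschitz constant $O(\sigma_0^{-1/2})$ in the weighted supremum norm. For any large $C_1$, and then $\sigma_0$ large, it has a unique fixed point $X_*$, holomorphic in $\varepsilon$.

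Conversely, along any orbit that falls into the dipole, $\mu\le h/B\to0$. Lemma 4.1 gives $X=O(\sigma^{-2})$, so $X=X_*$.

(ii) We split the excursion at $\sigma_1=d^{-2/3}$, where $R\asymp d^{1/3}$.

*The part $\sigma\le\sigma_1$.* The difference $Y=X-X_*$ satisfies
$$
dY/d\sigma=(J+L(\sigma))Y+O(|Y|^2+\sigma^{3/2}|Y|^3),\qquad L=O(\sigma^{-3/2}).
$$
Since $L$ is integrable, the fundamental matrix $U$ of the linear part, with $U(\sigma_0)=I$, satisfies $e^{-\sigma J}U(\sigma)\to U_\infty$. The limit is invertible and continuous in $h$. Let $A$ be $U_\infty$ times the derivative at $P$ of the passage from the equator to $\sigma=\sigma_0$.

While $Y=O(d)$, the nonlinear terms change $U^{-1}Y$ by $O(d^2\sigma_1+d^3\sigma_1^{5/2})=O(d^{4/3})$. So $Y$ remains $O(d)$ up to $\sigma_1$. As $X_*(\sigma_1)=O(d^{4/3})$, we obtain
$$
X(\sigma_1)=e^{\sigma_1J}A(x-P)+o(d). \tag{4.6}
$$

*The part $\sigma\ge\sigma_1$.* By Lemma 4.1, applied to each monotone arc, $\mu=\frac12d^2(1+o(1))$ throughout this part. The orbit therefore has a mirror point and returns to $\sigma_1$. By (4.2), $X'=JX+O(d^{4/3})$ in the time $\tau$. Thus $X$ turns clockwise through an angle $\Theta_1=(1+o(1))\Delta\tau$, where $\Delta\tau$ is the duration of this part.

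To compute $\Delta\tau$, put $\Omega=(\mu^2+\varepsilon^2w^2)^{1/2}$. Equation (2.2) gives $B=2h/(\mu+\Omega)$ and $\varepsilon^2/B-\mu=\Omega$. Hence
$$
\Phi=\Big(\frac h{\mu+\Omega}\Big)^{2/3}(1+o(1)),\qquad w'=-\frac{3\Omega}{2\Phi}(1+o(1)).
$$
At both ends $|w|\asymp d$. With the substitution $w=d^2t/(2\varepsilon)$ we find $\Delta\tau=\kappa d^{-4/3}(1+o(1))$, where
$$
\kappa=\frac23\,\varepsilon^{1/3}\int_{-\infty}^{\infty}\frac{dt}{\sqrt{1+t^2}\,\big(1+\sqrt{1+t^2}\big)^{2/3}} .
$$
The physical time spent is $O(\int\Phi\,|dw|)$. This is bounded, because $B|w|\le\varepsilon$ gives $\Phi=O(|w|^{-2/3})$.

*The return.* Reversed in time, the outgoing arc is a solution of (4.4) with $|X(\sigma_1)|=d(1+o(1))$. Integrating the first estimate backwards, we see that it comes from a point $\iota f_h(x)$ near $P$ and satisfies (4.6). Since $\iota e^{\theta J}\iota=e^{-\theta J}$, we obtain (4.3) with $\Theta=\Theta_1+2\sigma_1$. ∎

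We set $f_h(P)=Q$. With this definition $f_h$ is jointly continuous in $(x,h)$. For $h\le1/32$, the point $P$ exists by Lemma 2.1, and $f_h$ is an area-preserving homeomorphism of $D_h$, analytic except at $P$. So, at fixed energy, the equatorial section does carry a Poincaré map.

## 5. Motion in the trapping region

Let $\mathcal C_n$ be the set of $h>0$ for which $P$ is periodic under $f_h$ with least period $n$. Equivalently, the orbit emitted by the dipole crosses the equator $n$ times and falls back into it. The elements of $\mathcal C=\bigcup_n\mathcal C_n$ are the connection energies.

**Proposition 5.1.** *(i) The set $\mathcal C$ is countable, and it has infinitely many points in $(0,1/32)$.*

*(ii) Let $h\in(0,1/32]\setminus\mathcal C$. Every real-meromorphic first integral on $\mathcal M_h$ is constant. For every $C^k$ first integral on $\mathcal M_h$, all derivatives of orders $1,\dots,k$ vanish along the Störmer orbit.*

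*(iii) Let $h_0\in\mathcal C_m$. Every level with $h\neq h_0$ close to $h_0$ has a horseshoe, and $f_h^m$ has a compact invariant set, disjoint from the Störmer orbit, with entropy at least*
$$
\tfrac43\log\frac1{|h-h_0|}-C .
$$
*The topological entropy of the flow tends to infinity as $h\to h_0$.*

We first describe the dynamics near an energy $h_0\in\mathcal C_m$. The map $f_h^{m-1}$ is analytic near $(Q(h_0),h_0)$. So $f_h^m(P)-P=f_h^{m-1}(Q)-P$ is analytic in $h$ near $h_0$, and $h_0$ is either an isolated point or an interior point of $\mathcal C_m$.

Suppose it is isolated, and let $h\to h_0$ from one side. Then $\delta(h)=A(f_h^m(P)-P)$ is non-zero and $O(|h-h_0|)$, and $\delta/|\delta|$ tends to a unit vector $e$. In the coordinate $Z=A(x-P)/|\delta|$, formula (4.3) turns $f_h^m$ into
$$
F_h(Z)=e+Me^{\Theta J}Z+o(1),\qquad \Theta=\Lambda(h)\big(|Z|^{-4/3}+o(1)\big), \tag{5.1}
$$
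uniformly on compact subsets of $\mathbb R^2\setminus\{0\}$. Here
$$
\Lambda=\kappa(h_0)|\delta|^{-4/3}\to\infty,\qquad M=A\,Df_{h_0}^{m-1}(Q)\,A'^{-1},\qquad \det M=1 .
$$
Also $F_h(0)=e+o(1)$.

**Lemma 5.2.** *If $h_0$ is isolated in $\mathcal C_m$ and $j\ge2$, then $F_h^j(0)$ does not vanish identically on either side of $h_0$.*

*Proof.* We show by induction that there are a vector $W\ne0$ and intervals $I_\nu$, tending to $h_0$ from the chosen side, on which
$$
\frac{\max\Lambda}{\min\Lambda}\to1,\qquad F_h^j(0)=e+Me^{\varphi(h)J}W+o(1). \tag{5.2}
$$
Here $\varphi$ is continuous, and its range on $I_\nu$ has length $2\pi$. The lemma follows from (5.2).

For $j=2$, take $W=e$ and let $\varphi$ be the value of $\Theta$ at $F_h(0)$. Since $\varphi=\Lambda(1+o(1))\to\infty$, we can choose intervals on which its range has length $2\pi$. On them, $\max\Lambda/\min\Lambda\to1$.

Assume (5.2) for $j$. The ellipse $\{e+Me^{\varphi J}W\}$ has centre $e\neq0$, so $|Z|$ is not constant on any of its arcs. Fix a point $W'\ne0$ of the ellipse, and a short arc near $W'$ whose endpoints have different norms. Pass to subintervals of $I_\nu$ on which $\varphi$ covers exactly this arc.

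On these subintervals, (5.1) shows that the value of $\Theta$ at $F_h^j(0)$ varies by an amount that tends to infinity with $\nu$. We may therefore pass to smaller subintervals on which its range has length $2\pi$. Letting the arc shrink to $W'$ sufficiently slowly as $\nu\to\infty$, we obtain (5.2) for $j+1$, with $W'$ in place of $W$. ∎

*Proof of Proposition 5.1.*

**Countability.** It is enough to show that no $\mathcal C_n$ has an interior point, since all its points are then isolated. Suppose that $n$ is the least integer for which this fails. Let $(h_-,h_+)$ be a component of the interior of $\mathcal C_n$. We allow it to extend beyond $1/32$. By Lemma 2.1(ii), $h_+<\infty$.

At energy $h_+$, the orbit emitted by the dipole is a limit of orbits that satisfy $r^3\le\varepsilon^{-2}$, so it is bounded. Transversal crossings persist under perturbation, so it crosses the equator at most $n$ times. By Lemma 2.1(i) it falls into the dipole. Thus $h_+\in\mathcal C_m$ for some $m\le n$.

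If $m=n$, then $h_+$ is a non-isolated point of $\mathcal C_n$, hence an interior point. This contradicts its definition. If $m<n$, then $h_+$ is isolated in $\mathcal C_m$, by the minimality of $n$. By continuity $f_{h_+}^n(P)=P$, so $n=jm$ with $j\ge2$. Then $F_h^j(0)=0$ for all $h$ just below $h_+$, which contradicts Lemma 5.2.

**Infinitely many trapped connection energies.** Suppose that $(0,h_1)$, with $h_1\le1/32$, contains no point of $\mathcal C_1\cup\mathcal C_2$. Then $Q\ne P$, and the orbit of $Q$ has a mirror point at some $\Phi=\Phi_m(h)$, continuous in $h$. At that point $p\ne0$. Otherwise the particle would stop and retrace its path, giving $h\in\mathcal C_2$. So the sign of $p$ at the mirror point does not depend on $h$.

For $0\le\Phi\le\Phi_m$, let $Y(\Phi)$ be the difference between the values of $(\psi,p)$ on the orbits of $Q$ and of $P$. It never vanishes, and $Y(0)$ is vertical. If $Y(\Phi_m)$ is vertical, then (2.2) shows that $|p|$ is larger on the orbit of $Q$, where $w=0$. So $Y(\Phi_m)$ avoids a fixed vertical half-axis. By continuity, the total rotation of $Y$ is bounded for $h\in(0,h_1)$.

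On the other hand, $d\psi/d\Phi=\psi gp\,(\varepsilon^2-2B\mu)^{-1/2}$ increases with $p$. Hence $Y$ crosses the vertical axis only clockwise. Lemma 4.1 gives $\sqrt\mu=O(h)$ on the Störmer orbit. The same bound holds on the arc issuing from $Q$, because $\mu(Q)=\mu(P)$. So $\Phi_m>1$ for small $h$, and on $0\le\Phi\le1$,
$$
\varepsilon\,dY/d\Phi=(g_0Y_2,\,-Y_1/g_0)+O(h)|Y| .
$$
The clockwise rotation is therefore at least $c/\varepsilon-\pi$, which is unbounded. This contradiction shows that $\mathcal C$ accumulates at $0$, and completes (i).

**Proof of (ii).** Let $\mathcal F$ be a first integral, and let $\mathcal F_\pm$ be its restrictions to the crossings with $\pm\dot z>0$. Then $\mathcal F_\mp\circ f_h=\mathcal F_\pm$. We first show that, if (ii) fails, then $\mathcal F_+$ has a limit $c_0\in\mathbb R\cup\{\infty\}$ at $P$ and omits $c_0$ on a punctured neighbourhood of $P$.

Suppose that $\mathcal F$ is $C^k$. Let $j\le k$ be the lowest order at which $\mathcal F_+$ at $P$, or $\mathcal F_-$ at $Q$, has a non-zero derivative. Let $T_\pm$ be their Taylor terms of degree $j$, in the coordinates $A(x-P)$ and $A'(x-Q)$. Along any ray ending at $P$, the angle $\Theta$ tends continuously to infinity. So (4.3) gives $T_+(e_1)=T_-(e_2)$ for all unit vectors $e_1,e_2$. Hence $T_+$ is a non-zero constant on the unit circle, and $P$ is a strict local extremum.

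Suppose that $\mathcal F$ is meromorphic and non-constant, and write $\mathcal F_+=a/b$ near $P$ with $a,b$ coprime. If $P$ were an accumulation point of a set $\{a=cb\}$, where $c=\infty$ means $b=0$, this set would contain an analytic arc ending at $P$. By (4.3), the image of the arc would meet every ray from $Q$ in points accumulating at $Q$. Then $\mathcal F_-\equiv c$, a contradiction. So every value is omitted on some punctured neighbourhood of $P$. Punctured discs are connected, so $\mathcal F_+$ has a limit at $P$.

In both cases, choose a small circle $\Gamma$ around $P$ such that $\mathcal F_+$ is continuous on the closed disc it bounds and equals $c_0$ there only at $P$. On $\Gamma$, the distance from $\mathcal F_+$ to $c_0$ in $\mathbb R\cup\{\infty\}$ is at least some $\eta>0$. Let $U$ be a smaller disc around $P$ on which this distance is less than $\eta$.

By Poincaré recurrence, $f_h^{2j}(U)$ meets $U$ for some $j\ge1$. Remove from $U$ the countably many points whose first $2j$ iterates meet $P$ or a point of indeterminacy. The remaining set is connected and dense in $U$. Its image under $f_h^{2j}$ meets $U$ and cannot meet $\Gamma$, so it lies inside $\Gamma$. By continuity, $f_h^{2j}(P)$ is a point of the closed disc at which $\mathcal F_+=c_0$. Thus $f_h^{2j}(P)=P$ and $h\in\mathcal C$, contrary to the hypothesis.

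**Proof of (iii).** By (i), $h_0$ is isolated in $\mathcal C_m$, so (5.1) applies. Put $r_1(Z)=|Z|$ and $r_2(Z)=|M^{-1}(Z-e)|$.

There is a point $Z_0$ at which $r_1=r_2=r_0>0$ and $dr_1\wedge dr_2\ne0$. To see this, let $N=(MM^T)^{-1}$. The conic $r_1^2=r_2^2$ separates $0$ from $e$, so it is infinite. The points where $dr_1\wedge dr_2=0$ lie on the conic $\det(Z,N(Z-e))=0$. If $N=I$, these two sets are perpendicular lines. Otherwise $N$ has eigenvalues $\beta,1/\beta$ with $\beta\ne1$. In an eigenbasis, the quadratic parts of the two equations are $(1-\beta)Z_1^2+(1-1/\beta)Z_2^2$ and a non-zero multiple of $Z_1Z_2$. They have no common factor, so the conics meet in finitely many points.

For small $\eta$, let $\mathcal R$ be the curvilinear rectangle $|r_1-r_0|\le\eta$, $|r_2-r_0|\le2\eta$ around $Z_0$. Its *ends* are the sides $r_1=r_0\pm\eta$. Each end joins the two boundary curves of the annulus $|r_2-r_0|\le2\eta$.

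By (5.1), $r_2\circ F_h=r_1+o(1)$, so $F_h(\mathcal R)$ lies in the interior of this annulus. The lifted argument of $M^{-1}(F_h(Z)-e)$ differs by at least $c\Lambda$ between the two ends. Hence the image of any continuum in $\mathcal R$ joining the ends winds at least $c'\Lambda$ times around the annulus. It therefore contains $k\ge c''\Lambda$ disjoint subcontinua of $\mathcal R$ that join the ends.

The theorem of Kennedy and Yorke (2001) states that, under this crossing condition with $k\ge2$, the rectangle contains a compact invariant set that factors onto the shift on $k$ symbols. Since $\Lambda\ge c|h-h_0|^{-4/3}$, this gives the entropy bound. The rectangle avoids $Z=0$, so the map is analytic there and Katok's theorem gives a horseshoe. The return times are bounded by Proposition 4.2, so the entropy of the flow also tends to infinity. ∎

A level with a horseshoe has no non-constant analytic first integral (Moser, 1973). Parts (ii) and (iii) therefore show that the trapped energies with such an integral, if there are any, are isolated from one another. By Proposition 3.1, they do not accumulate at $1/32$.

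For integrals that depend regularly on the energy there are no exceptions at all. On any band $h_1<H<h_2$ of the trapping region, every meromorphic integral is a function of $H$. For every smooth integral on the band, the derivatives tangent to the level vanish on each Störmer orbit, by (ii) and continuity in $h$. In particular, no such integral has a non-degenerate transversal minimum on that orbit, as an exact magnetic moment would.

## 6. Conclusions

The insolubility of trapped motion, which Dragt and Finn inferred from numerical experiments, holds on every trapped level outside a countable set. The obstruction is the infinite twist (4.3) at the orbit that falls into the dipole. Chaos in the stronger sense of horseshoes holds near the escape energy and on a punctured neighbourhood of every connection energy.

From the physical point of view, the horseshoes of Proposition 3.1 stay near the equatorial plane and away from the dipole. Those of Proposition 5.1 have mirror points close to the dipole, so they are relevant only when the planet is small compared with the belt.

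Two mathematical problems remain. The first is whether any connection energy actually carries an analytic integral. The second is whether every trapped level has a horseshoe. By Proposition 5.1(iii), horseshoes would occur on an open dense set of trapped energies if $\mathcal C$ were dense in $(0,1/32)$.

Reversibility gives a finite criterion for locating points of $\mathcal C$. If $\dot\rho=0$ at the crossing $f_h^j(P)$, then $f_h^{2j-1}(P)=P$. So, whenever the sign of $\dot\rho$ at the $j$-th crossing differs for two trapped energies, there is a connection energy between them, and with it an interval of levels with horseshoes.

## Appendix

We prove that $\alpha>2.8$ for equation (3.1). The decimals below are bounds on values of elementary functions.

Let $\lambda_e$ and $\lambda_o$ be the even and odd solutions with $\lambda_e(0)=\lambda_o'(0)=1$. Put $I=\lambda_e'\lambda_o'+\omega\lambda_e\lambda_o$. Then $I(0)=0$ and $I'=-q'\lambda_e\lambda_o$.

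We claim that $\lambda_e\lambda_o\ge\xi$ on $[0,7/4]$. On $[0,\xi_0]$, with $\xi_0=\log(1+\sqrt2)$, we have $\omega\le0$. Hence $\lambda_e\ge1$, $\lambda_o\ge\xi$, $\lambda_o'\ge1$ and $\lambda_e'\ge-\int_0^\xi\omega$. The last function is concave, and its value at $\xi_0$ is
$$
\frac{\sqrt2\,\pi}{4}+\frac1{\sqrt2}-\frac{3\xi_0}2>0.49 .
$$
Thus $\lambda_e'(\xi_0)>0.49$ and $\lambda_e(\xi_0)>6/5$.

For $\xi=\xi_0+t$ with $t\ge0$, the function $q$ is convex and $q'(\xi_0)=-\sqrt2$. So $0\le\omega\le\sqrt2\,t$. The polynomials
$$
Y_1=1-\sqrt2\,t^3/6,\qquad Y_2=t-\sqrt2\,t^4/12
$$
are non-negative for $\xi\le7/4$ and satisfy $Y''+\omega Y\le0$ there. By Sturm comparison,
$$
\lambda_e\ge\tfrac65Y_1+0.49\,Y_2,\qquad \lambda_o\ge\xi_0Y_1+Y_2 .
$$
The right-hand sides are concave. At $\xi=7/4$ they exceed $1.40$ and $1.54$ respectively. Hence $\lambda_e\ge6/5$ and $\lambda_o\ge5\xi/6$ on $[\xi_0,7/4]$, which proves the claim.

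At $T=7/4$ we have $\omega(T)>0.9$ and
$$
I(T)\ge\int_0^Tq-Tq(T)=\sqrt2\arctan(\sinh T)+\tanh T-Tq(T)>1.64 .
$$
In the variables $(\omega^{1/4}\lambda,\omega^{-1/4}\lambda')$, the transfer matrix from $-T$ to $T$ has determinant one and equal diagonal entries. Its off-diagonal entries are $2\sqrt\omega\,\lambda_e\lambda_o$ and $2\lambda_e'\lambda_o'/\sqrt\omega$. Its norm $\alpha_T$ therefore satisfies $\alpha_T-\alpha_T^{-1}=2I/\sqrt\omega$.

For $|\xi|\ge T$, the logarithmic derivative of $\sqrt\omega\,\lambda^2+\lambda'^2/\sqrt\omega$ is at most $|\omega'|/(2\omega)$ in modulus. Each of the two tails thus changes norms by a factor of at most $(3/(2\omega(T)))^{1/4}$. It follows that
$$
\alpha\ge\alpha_T\sqrt{2\omega(T)/3}=\frac{I(T)+\sqrt{I(T)^2+\omega(T)}}{\sqrt{3/2}}>2.8 .
$$

## References

- Almeida, M. A., Moreira, I. C. and Yoshida, H. (1992). On the non-integrability of the Størmer problem. *J. Phys. A* 25, L227.
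- Braun, M. (1970a). Structural stability and the Störmer problem. *Indiana Univ. Math. J.* 20, 469–497.
- Braun, M. (1970b). Particle motions in a magnetic field. *J. Differential Equations* 8, 294–332.
- Dilão, R. and Alves-Pires, R. (2007). Chaos in the Störmer problem. arXiv:0704.3250.
- Dragt, A. J. (1965). Trapped orbits in a magnetic dipole field. *Rev. Geophys.* 3, 255–298.
- Dragt, A. J. and Finn, J. M. (1976). Insolubility of trapped particle motion in a magnetic dipole field. *J. Geophys. Res.* 81, 2327–2340.
- Grotta Ragazzo, C. (1994). Nonintegrability of some Hamiltonian systems, scattering and analytic continuation. *Comm. Math. Phys.* 166, 255–277.
- Grotta Ragazzo, C. (1997). Irregular dynamics and homoclinic orbits to Hamiltonian saddle centers. *Comm. Pure Appl. Math.* 50, 105–147.
- Katok, A. (1980). Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. *Publ. Math. IHÉS* 51, 137–173.
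- Kennedy, J. and Yorke, J. A. (2001). Topological horseshoes. *Trans. Amer. Math. Soc.* 353, 2513–2530.
- Kummer, M. and Sáenz, A. W. (1995). Nonintegrability of the Störmer problem. *Physica D* 86, 363–372.
- Lerman, L. M. (1991). Hamiltonian systems with loops of a separatrix of a saddle-center. *Selecta Math. Soviet.* 10, 297–306.
- Mielke, A., Holmes, P. and O'Reilly, O. (1992). Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center. *J. Dynam. Differential Equations* 4, 95–126.
- Moser, J. (1973). *Stable and Random Motions in Dynamical Systems*. Princeton University Press.
- Störmer, C. (1955). *The Polar Aurora*. Clarendon Press, Oxford.
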